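# The connectivity trichotomy for Boolean satisfiability without constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let S be a finite set of Boolean relations. Conn(S) asks whether the solutions of a conjunction of S-constraints induce a connected subgraph of the hypercube. When formulas may contain the constants 0 and 1, Schwerdtfeger proved that this problem is in P, coNP-complete or PSPACE-complete. He left the classification without constants open. We prove the trichotomy for every S, without constants, and characterize the three cases. In particular, connectivity is PSPACE-complete for monotone Not-All-Equal 3-SAT.

## 1. Introduction

We view a relation R ⊆ {0,1}ⁿ as an induced subgraph of the hypercube. The empty relation counts as connected. A *language* S is a finite set of relations. We assume they are nonempty, since a formula using an empty relation is trivially connected.

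An *S-formula* is a conjunction of constraints R(x₁,…,x_k) with R ∈ S. Variables may be repeated or unused. There are no quantifiers, and no constants unless we say so. We identify a formula with its set of solutions. Conn(S) asks whether a given S-formula is connected, and Conn_C(S) is the same problem with constants allowed.

We use the following standard terms.

- A relation is *0-valid* or *1-valid* if it contains the all-zero tuple **0** or the all-one tuple **1**, respectively. It is *complementive* if it is closed under complementing all coordinates. A language has one of these properties if all its relations do.
- A language is *Schaefer* if it is Horn, dual Horn, bijunctive or affine. These mean closure under ∧, ∨, majority and x⊕y⊕z, respectively.
- A relation is *OR-free* if fixing coordinates never yields OR = {01,10,11}. *NAND-free* is defined likewise.
- A set of relations is *tight* if all are OR-free, or all are NAND-free, or all have only bijunctive components.
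- Let S* be the closure of S under identifying variables. S is *safely tight* if S* is tight.
- S is *CPSS* if it is bijunctive, or affine, or Horn with all components of relations in S* closed under x∧(y∨z), or the dual of this last case. "Dual" always means exchanging 0 and 1.

### Previous results

Gopalan, Kolaitis, Maneva and Papadimitriou [4] conjectured a trichotomy for Conn_C and proved much of it. After further work by Makino, Tamaki and Yamamoto [8], Schwerdtfeger corrected the boundaries and completed the proof.

**Theorem A** ([11], [12]). *Conn_C(S) is in P if S is CPSS, coNP-complete if S is safely tight but not CPSS, and PSPACE-complete otherwise. The same holds for Conn(S) if S is neither 0-valid, nor 1-valid, nor complementive.*

The thesis [12] also classifies Conn(S) for Schaefer languages. It leaves the general 0-valid, 1-valid and complementive cases open, and names NAE = {0,1}³∖{000,111} as an unresolved example. Later work treats reachability between two given solutions, for NAE [1] and algebraically [7], and connectivity of Horn formulas [6]. To my knowledge the constant-free classification has remained open.

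### The new result

Let D(S) be the set of relations defined by S-formulas, and D_c(S) the set defined by S-formulas with constants. Let K(S) be the set of nonempty **connected** members of D(S). We need the relations

- M(a,b,c): b ≤ a, and c = 1 implies a = b. So M = {001, 000, 100, 110, 111}.
- N(a,b,c): b ≤ a, and c = 0 implies a = b. So N = {000, 001, 101, 111, 110}.
- Btw = {0,1}³ ∖ {010, 101}.

We call M and N *folds*. Up to the order of coordinates they are dual.

A *rising path* changes only 0s to 1s. A *chain* is the vertex set of a rising path from **0** to **1**. Call S *meet-stable* if a∧m ∈ R whenever R ∈ D_c(S), a ∈ R, and m lies on a chain contained in R. Define *join-stable* with ∨ in place of ∧. Chains project to chains, so it suffices to test relations R defined by a single constraint.

**Theorem 1.** *For every language S, Conn(S) is in P, coNP-complete or PSPACE-complete. It is in coNP if K(S) is tight, and PSPACE-complete otherwise. More precisely, its complexity is given by the following table, and it is coNP-complete whenever neither listed condition holds.*

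| | Type of S | In P if | PSPACE-complete if |
|---|---|---|---|
| I | not 0-valid, not 1-valid, not complementive | CPSS | not safely tight |
| II | 0-valid, not 1-valid | CPSS or dual Horn | N, NAND ∈ D_c(S) |
| II′ | 1-valid, not 0-valid | CPSS or Horn | M, OR ∈ D_c(S) |
| III | 0-valid, 1-valid, not complementive | meet-stable or join-stable | M, N ∈ D_c(S) |
| IV | complementive, 0-valid | Btw ∉ D(S) | Btw ∈ D(S) |
| V | complementive, not 0-valid | Schaefer | some member of K(S) is not a full cube |

All reductions are polynomial-time many-one. Row I and the Schaefer cases were known. The classification of the non-Schaefer languages in rows II–V is new. The trichotomy with constants is the special case in which S contains {0} and {1}.

**Corollary 2.** *Conn({NAE}) is PSPACE-complete, even with three distinct variables in each constraint. That is, it is PSPACE-complete to decide whether the proper 2-colourings of a 3-uniform hypergraph are connected under single-vertex recolouring.*

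**A correction.** Theorem 3.1.2 of [12] claims polynomial time for two classes, called "nc-CPSS" and "quasi disconnecting". The relation {0000, 1000, 1100, 1110, 1111, 0101} belongs to both: it is 0-valid and 1-valid, and it and all its identifications have bijunctive components. But it lies in row III and is neither meet-stable nor join-stable, so its connectivity problem is coNP-hard. Both claims therefore fail unless P = NP. The algorithm in [12] needs satisfiability with constants, which 0-validity does not make easy. We do not use these claims.

## 2. Preliminaries

Write e_i for the i-th unit vector. A *local minimum* of R is a tuple with no smaller neighbour in R. Besides Theorem A, we use these known facts.

**(F1)** [10] Satisfiability of S-formulas with constants is NP-complete if S is not Schaefer. Without constants it is NP-complete if, in addition, S is neither 0-valid nor 1-valid.

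**(F2)** [9] If S is not Schaefer, every Boolean operation preserving all relations of S depends on at most one argument.

**(F3)** [4, Lemmas 4.1, 4.3, 4.5] Closure under an idempotent operation passes from a relation to its components. In a connected bijunctive relation, graph distance equals Hamming distance. A nonempty connected OR-free relation has exactly one local minimum.

**(F4)** [4, Lemma 3.6], [12, §4.4] Conn(S) is always in PSPACE. Connectivity of 1-valid 3-CNF formulas is PSPACE-complete. By unit propagation we may assume that every clause has two or three literals, on distinct variables.

**Lemma 3.** *If K(S) is tight, then Conn(S) is in coNP.*

*Proof.* If all members of K(S) are OR-free, then by (F3) an S-formula is disconnected exactly when it has two local minima. The NAND-free case is dual.

If all members are bijunctive, the certificate is a pair of solutions a ≠ b such that no solution adjacent to a is closer to b in Hamming distance. A connected formula has no such pair, by (F3). In a disconnected formula, take a closest pair from different components. ∎

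### Simulation

A formula φ(x,y) *simulates* a relation R(x) if

- its projection to x is R,
- the fibre over each tuple of R is connected, and
- every edge of R lifts to an edge of φ.

This is the structural expressibility of [4]. Paths of R lift to φ, so projection maps the components of φ bijectively onto those of R, and simulation is transitive.

A constraint **on distinct variables** may be replaced by a formula simulating it, with fresh auxiliary variables. The result simulates the original formula, because the fibres are unchanged and each flip changes at most one argument of the constraint. We use two elementary simulations.

- *Splitting.* If A and B are clauses on disjoint variables, then (A∨y)∧(¬y∨B) simulates A∨B.
- *Buffering.* If R(c,…) is preserved by lowering c, then (c ≤ c′)∧R(c′,…) simulates R(c,…).

Up to negations, a fold is the "protected OR" of Hearn and Demaine [5]. The next gadget is a variant of the one used in [4, 5]. Its folds are linked only by implications.

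**Lemma 4.** *The clause ¬x∨¬y∨z is simulated by*

$$N(y',q_2,q_1)\wedge(y\le y')\wedge\bigwedge_{i=1,2}\big[M(a_i,b_i,c_i)\wedge(x\le a_i)\wedge(b_i\le z)\wedge(q_i\le c_i)\big].$$

*The three folds are on pairwise disjoint sets of auxiliary variables.*

*Proof.* By buffering, it suffices to treat the formula with y′ replaced by y and each c_i by q_i.

Each "gate" (a_i,b_i) moves on the path 00–10–11. The value x = 1 excludes the end 00, the value z = 0 excludes the end 11, and q_i = 1 excludes the middle. If y = 0, then q₂ = 0 and q₁ is unrestricted by N. If y = 1, then N says q₁∨q₂. So the projection is the clause.

In a fibre with y = 0, lower q₁ and move both gates to the middle. In a fibre with y = 1, fix an allowed end. Make exactly one q_i zero, move gate i to that end, and raise q_i. Then lower the other q, move its gate to the same end, and raise it. Thus every fibre is connected.

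A flip of y lifts with (q₁,q₂) = (1,0) and both gates at an allowed end. For y = 0, flips of x and z lift with both gates in the middle. For y = 1, a flip of x lifts with both gates at 11, and a flip of z lifts with both at 00. ∎

## 3. Complementive languages

**Theorem 5.** *If S is complementive and some member of K(S) is not a full cube, then Conn(S) is PSPACE-complete.*

The proof has two stages. First we show that any 3-CNF formula is simulated by a connected formula with some variables *pinned* to fixed values. Then we build a lock that holds the pins until a designated variable flips.

Let Q be a member of K(S) that is not a full cube and has least arity k. It suffices to construct {Q}-formulas. We often use the following observation: in a nonempty connected complementive relation, every tuple has a path to its complement, and this path flips every coordinate.

### 3.1 The structure of Q

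Let F_i = {a ∈ Q : a⊕e_i ∈ Q}. Each F_i is nonempty and complementive.

**Lemma 6.** *Some F_i is disconnected.*

*Proof.* We have k ≥ 3, since the binary relations = and ≠ are disconnected. Choose b ∉ Q and i ≠ j with b_i = b_j. Identifying coordinates i and j gives a relation Q′ of smaller arity that is not a full cube. View Q′ as {a ∈ Q : a_i = a_j}, where flipping i and j together counts as one edge.

Suppose F_i and F_j are connected. Overwriting a_j by a_i maps F_j onto F_j∩Q′ and sends adjacent tuples to equal or adjacent tuples. So F_j∩Q′ is connected in Q′, and likewise F_i∩Q′.

Being connected and complementive, F_j has an edge in direction i. Hence Q contains a square in directions i and j, and F_i∩F_j∩Q′ is nonempty.

Finally, from any a ∈ Q′, follow a path in Q to the complement of a, and stop just before i or j first flips. This stays in Q′ and ends in F_i∪F_j. So Q′ is nonempty and connected, contradicting the minimality of k. ∎

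Assume that F_k is disconnected. For b ∈ {0,1} put

Q_b = {a ∈ {0,1}^{k−1} : (a,b) ∈ Q}, and W = Q₀∩Q₁.

Then F_k = W×{0,1}, so W is disconnected. Every component of Q_b meets W. A shortest path in Q between different components of F_k never flips coordinate k. By complementation, **Q₁ contains a path joining two components of W**.

**Lemma 7.** *One Q-constraint on distinct variables, together with pins and 2-clauses, simulates M up to negating coordinates.*

*Proof.* We first find a coordinate s and a path b⁰,…,b^m in Q such that:

- m ≥ 2, and the path flips distinct coordinates, all different from s;
- b⁰ and b^m lie in F_s, and the interior vertices do not.

If no shortest path in Q flips a coordinate twice, take s = k and a shortest path between different components of F_k.

Otherwise, among shortest paths that flip some coordinate twice, take one of least length m+2. Its first and last edges flip the same coordinate s. The path b⁰,…,b^m between them flips distinct other coordinates. The two ends have Hamming distance m and graph distance m+2, so m ≥ 2. By minimality, every graph distance below m+2 equals the Hamming distance.

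Suppose b^l⊕e_s ∈ Q with 0 < l < m. This tuple is within graph distance m+1 of both ends, so its distances to them are l and m−l. The ends would then have distance m, a contradiction. So the path has the required properties.

Pin all coordinates other than s that are constant on the path. Let the literal λ_j say that the j-th flipped coordinate differs from its value in b⁰. Let σ say the same of coordinate s. Add the 2-clauses λ₁ ≥ … ≥ λ_m. The solutions are exactly b⁰,…,b^m, b⁰⊕e_s and b^m⊕e_s. Projection to (λ₁,λ_m,σ) gives M and only contracts the interior of the path. ∎

### 3.2 Arches

Take a word s₁…s_m over {1,…,k−1}. Let p⁰ be a tuple of k−1 distinct fresh variables. Obtain p^l from p^{l−1} by replacing the variable in position s_l with a fresh one. We call the p^l *points* and their variables *private*. The *arch* of this word is

$$A(x,u,y)=Q(p^0,x)\wedge\bigwedge_{l=0}^{m}Q(p^l,u)\wedge Q(p^m,y).$$

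Its three *ports* are distinct variables: the *ends* x and y, and the *middle* u. In a given solution, the arch is

- *open* if all its points have values in W. It then places no restriction on its ports.
- *loaded* if x = y ≠ u. Then p⁰ and p^m lie in W, so the arch allows either end to flip.

We use two ways of moving the points inside Q_u.

*Contraction.* Suppose p⁰,…,p^{l−1} share a value that differs from the value of p^l. Flip, one at a time, the variables in position s_l of p⁰,…,p^{l−1}. These variables do not occur in later points, and each earlier point moves to the value of p^l. Doing this for l = 1,…,m brings all points to the value of p^m without changing p^m. Symmetrically, we can contract to p⁰.

*Translation.* If all points share a value, we can move that value along an edge of Q_u by flipping all variables in the relevant position, one at a time.

**Lemma 8.**

(a) *An arch that is not loaded can be opened by flipping only private variables.*

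(b) *Let Ψ be a nonempty connected {Q}-formula. Attach arches with fresh private variables and with ports among the variables of Ψ. Suppose that, for each arch, some solution of Ψ makes its three ports equal. Then all solutions in which every attached arch is open lie in one component.*

(c) *Let Ψ be as in (b), let x and y be distinct variables of Ψ, and let u be fresh. Then Ψ∧A(x,u,y) is nonempty and connected.*

(d) *There is an arch with the following property. For each of the port values 010 and 101 it has a solution, called* trapped, *from which u cannot flip before an end has flipped.*

*Proof.* (a) By symmetry assume x = u. Contract to p^m. If y ≠ u, the common value lies in W. If y = u, translate it within Q_u to W.

(b) While all arches are open, Ψ can move freely among its solutions. By complementivity, the ports of any one arch can then be set to 000 or to 111, as we wish.

Fix a* ∈ W and treat the arches one at a time. Make the ports equal and contract the arch to a value a ∈ W. Take a path in Q from (a,0) to (a*,0), and cut it at the flips of coordinate k. Each piece is a path in some Q_b with both ends in W. For each piece in turn, set the ports to bbb and translate along it. The arch is open between pieces, so this is allowed.

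In this way all points of all arches reach a*. Finally, move Ψ to a fixed solution.

(c) Solutions exist, because an arch has open states. If the arch is loaded, follow a path in Ψ until x or y first flips. The arch allows this flip and is then not loaded. So by (a), every solution can reach one with the arch open.

Regard u as an unused variable of Ψ. One end of any edge of Ψ that flips x has x = y. So (b) applies.

(d) Take the word of a path in Q₁ joining two components of W. Place the points along this path and give the ports the values 010. While the ports are unchanged, p⁰ and p^m stay in W, and so in their original, different components. Flipping u would require all points to lie in W, which would give a walk in W from p⁰ to p^m. For 101, complement the solution. ∎

**Lemma 9.** *Some arch, with u and some private variables pinned, simulates x∨y. With the complementary pins it simulates ¬x∨¬y.*

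*Proof.* For directed edges e and e′ of Q₁, allow two kinds of step from e to e′.

- *Parallel:* they are equally directed opposite sides of a square in Q₁. This relation is symmetric.
- *Corner:* e = (a,a′) and e′ = (a′,a″) flip different coordinates, and the fourth vertex a⊕a′⊕a″ is not in Q₁.

Let W′ be a component of W that is joined in Q₁ to another component. Let X be the set of directed edges reachable by such steps from the edges with tail in W′ and head outside W.

We claim that every shortest path in Q₁ from W′ to W∖W′ has all its edges in X. Its first edge is in X by definition. If the claim fails, choose such a path whose first edge e′ outside X occurs as early as possible. Let e ∈ X be the preceding edge. These two edges flip different coordinates and do not form a corner, so the two flips can be exchanged. In the new shortest path, the place of e is taken by an edge parallel to e′. That edge is outside X, a contradiction.

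The last edge of such a path enters W from outside. So there is a sequence of parallel and corner steps from an edge leaving W to an edge entering W. We turn it into an arch with u pinned to 1.

Say that a point *represents* an edge if exactly one of its variables is unpinned, and the two values of that variable give the two endpoints. Let p⁰ represent the first edge, and continue as follows.

- For a parallel step across coordinate s, replace the variable in position s by a fresh one pinned to the opposite value.
- For a corner step a,a′,a″ with directions s and s′, first replace position s′ by a fresh unpinned variable. Then replace position s by a fresh variable pinned to a′_s.

In both cases the last point represents the next edge.

List the unpinned private variables in order of creation. Let λ_j say that the j-th has the value it takes at the tail of the edges it represents. A point representing an edge always lies in Q₁. The intermediate point of a corner imposes exactly λ_j → λ_{j+1}. The first edge leaves W, so Q(p⁰,x) says ¬x → λ₁. The last edge enters W, so Q(p^m,y) says λ_h → y, where λ_h is the last literal.

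The pinned arch is therefore the sequence of implications ¬x → λ₁ → … → λ_h → y. By repeated splitting it simulates x∨y. The second assertion follows by complementation. ∎

**Lemma 10.** *Let ψ be a CNF formula whose clauses have two or three literals on distinct variables. In polynomial time one can construct a nonempty connected {Q}-formula Ψ and a partial assignment α such that the pinned formula Ψ|α simulates ψ.*

*Proof.* Make the following replacements in order.

1. Replace each 3-clause by the gadget of Lemma 4, with literals in place of x, y and z.
2. Replace each fold by a pinned Q-constraint and 2-clauses, using Lemma 7. Negating variables of a fold is harmless, since they are auxiliary and otherwise occur only in 2-clauses.
3. Split each 2-clause with mixed signs into a positive and a negative 2-clause.
4. Replace each 2-clause by a pinned arch with a fresh middle, using Lemma 9.

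Let Ψ be the result without its pins, and let α record the pins. Then Ψ|α simulates ψ.

The Q-constraints from step 2 have disjoint variables, so their conjunction is nonempty and connected. The formula Ψ arises from it by adding unused variables and then arches. So Ψ is nonempty and connected by Lemma 8(c). ∎

### 3.3 The lock: proof of Theorem 5

Let ψ₀(x) be an instance of (F4). With a new variable r, put ψ = ψ₀ ∧ ⋀_i(¬r∨x_i). This adds one pendant vertex, with r = 1, at the solution **1** of ψ₀. Take Ψ and α from Lemma 10. Then

(∗) ψ₀ is connected if and only if every component of Ψ|α contains a solution with r = 1.

Give each pinned variable its value under α as its *intended value*, and give r the intended value 0. After adding unused pinned variables, we can list r and the pinned variables as z_j, j ∈ ℤ_n, where n ≥ 4 is even and z_j has intended value j mod 2. Add fresh variables c_j, also with intended value j mod 2.

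Let Φ consist of the unpinned formula Ψ and these copies of the arch from Lemma 8(d):

- a *ring arch* A(c_j, c_{j+1}, z_j) for every j;
- a *holding arch* A(c_{j−1}, z_j, c_{j+1}) for every j with z_j ≠ r.

Below, "arch" refers only to these copies. The intended values load every arch. Conversely, if all ring arches are loaded, then the c_j and z_j all have their intended values or all have the opposite values.

**Suppose ψ₀ is disconnected.** By (∗), we can choose a solution in a component of Ψ|α on which r is always 0. Give the c_j their intended values and put every arch in its trapped state.

On any path from this solution, consider the first flip of some c_j or z_j. It cannot flip r, by the choice of component. Each of the other variables is the middle of a trapped arch whose ends have not moved, so it cannot flip either. Hence the solution cannot reach its complement, and Φ is disconnected.

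**Suppose ψ₀ is connected.** Start from any solution of Φ. If all ring arches are loaded, we may assume by complementation that the ports have their intended values. By (∗), move within Ψ|α until r first flips. The earlier flips affect no arch. The flip of r is allowed, because r occurs in only one arch, as an end, and that arch is loaded.

So we may assume that some ring arch is not loaded. Open it by Lemma 8(a), and let c_j be its middle. In every other arch containing c_j, this variable is an end. Open those that are not loaded. Now c_j can flip, since every arch containing it is open, or is loaded with c_j as an end. After the flip, the remaining arches containing c_j have unequal ends, and we open them too.

In particular, the ring arch with middle c_{j+1} is now open. Repeat around the ring. Open arches stay open, because we leave their private variables alone. Every arch has some c_j as an end, so all arches become open.

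Each arch has just one port in Ψ. So Lemma 8(b) applies to Ψ with the c_j added as unused variables, and Φ is connected. ∎

Every Q-constraint in the construction has distinct variables. Taking Q = NAE gives Corollary 2.

### 3.4 Rows IV and V

Suppose all members of K(S) are full cubes. Then an S-formula is connected exactly when it is unsatisfiable or each of its constraints is a tautology. If S is 0-valid, this can be decided in polynomial time.

**Row IV.** Btw is connected, so Theorem 5 applies if Btw ∈ D(S). It remains to show that any Q ∈ K(S) other than a full cube defines Btw(x,y,z).

- Suppose some e_i ∉ Q. Take a ∈ Q with a⊕e_i ∈ Q. Put y in position i, x in the other positions where a is 1, and z in the rest. The resulting relation contains 000, 100 and 110, but not 010.
- Otherwise take a minimal b ∉ Q. It has at least two 1s. Put x at one of them, z at the others, and y in the remaining positions. The resulting relation contains 000, 100 and 001, but not 101.

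In both cases complementivity shows that the relation is Btw.

**Row V.** A complementive Horn or dual Horn language is closed under both ∧ and ∨, so it is bijunctive. Thus complementive Schaefer languages are CPSS, and Theorem A gives membership in P. Theorem 5 gives the PSPACE-complete case.

In the remaining case, Lemma 3 gives membership in coNP. A nonempty complementive relation that is not 0-valid defines u ≠ v, by identifying coordinates according to one of its tuples. With u and v fresh, φ∧(u ≠ v) is connected exactly when φ is unsatisfiable. So (F1) gives coNP-hardness.

## 4. Tools for 0-valid languages

In this section S is 0-valid. Say that S *has implication* if x ≤ y is defined by an S-formula, in which the constant 0 is permitted when S is not 1-valid.

Every language in row III has implication. To see this, take a tuple of some R ∈ S whose complement is not in R, and identify coordinates according to its values.

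**Lemma 11.** *Suppose S has implication. Let φ be an S-formula with constants that is 0-valid, and also 1-valid if S is. Then an S-formula simulating φ can be constructed in polynomial time.*

*Proof.* We may assume φ has a variable. Replace the constants 1 and 0 by new variables t and f.

If S is 1-valid, add f ≤ x ≤ t for every variable x of φ. Otherwise add x ≤ t for every x, using f for the constant 0, and force f = 0 by R(f,…,f) with R ∈ S not 1-valid.

The solutions with (t,f) = (1,0) are those of φ. The only others are **0** and, if S is 1-valid, **1**. Each is adjacent within its fibre to the solution with (t,f) = (1,0). ∎

**Lemma 12.** *Suppose S has implication and N ∉ D_c(S). Then every connected 0-valid R ∈ D_c(S) is OR-free.*

*Proof.* We first prove the following claim. Let a⁰,…,a^m be a rising path in R on which coordinate j is always 1. If a⁰⊕e_j and a^m⊕e_j lie in R, then so does every a^l⊕e_j.

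If this fails, pass to a subpath with m ≥ 2 for which a^l⊕e_j ∈ R holds exactly at the two ends. Call coordinate j c, call the first raised coordinate a, and identify the other raised coordinates as b. Fix all remaining coordinates to their values on the path, and add b ≤ a. This defines N(a,b,c), a contradiction.

Let U be the set of tuples reachable from **0** by a rising path in R. It is closed under moving to a larger neighbour. Suppose a ∈ U has a smaller neighbour a⊕e_j ∈ R. Apply the claim to the part of a rising path to a that follows the raising of j. This gives a⊕e_j ∈ U. Since R is connected, U = R.

Now let a, a⊕e_i and a⊕e_j lie in R, with i ≠ j and a_i = a_j = 1. Take a rising path from **0** to a through a⊕e_i. The claim, applied in the same way, gives a⊕e_i⊕e_j ∈ R. ∎

**Lemma 13.** *Suppose S has implication and N ∈ D_c(S). Suppose also that M ∈ D_c(S), or that S is not 1-valid and NAND ∈ D_c(S). Then Conn(S) is PSPACE-complete.*

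*Proof.* By Lemma 11, S-formulas simulate implication, N, and one of M and NAND. By buffering, NAND(c,c′)∧N(a,b,c′) simulates M(a,b,c). So both folds are simulated.

By Lemma 4 and its dual, every 3-clause with both a positive and a negative literal is simulated. A 4-clause ¬t∨λ∨λ′∨p splits into two such clauses, ¬t∨λ∨y and ¬y∨λ′∨p.

Given an instance ψ(x) of (F4), form

$$(\neg r\vee t)\wedge\bigwedge_{C\in\psi}(\neg t\vee C)\wedge\bigwedge_i(\neg t\vee r\vee x_i).$$

Since ψ is 1-valid, each clause has literals of both signs, and it has at most four literals. So an S-formula simulates this formula.

The solutions with (t,r) = (1,1) form a copy of ψ. Those with (t,r) = (0,0) form a full cube. The only other solution has (t,r) = (1,0) and x = **1**, and it joins the cube to the solution **1** of ψ. So the formula is connected exactly when ψ is. ∎

## 5. Row II

Let S be 0-valid and not 1-valid. Row II′ is dual.

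**Lemma 14.** *If S does not have implication, then every member of D(S) is OR-free. If S is also Horn, it is CPSS.*

*Proof.* Let R ∈ D(S), and let a ≤ b be tuples of R. Put y where a is 1, put x where a⊕b is 1, and put 0 elsewhere. The resulting relation on (x,y) contains 00, 01 and 11. It is not x ≤ y, so it also contains 10. Hence a⊕b ∈ R.

Suppose a_i = a_j = 0 and R contains a⊕e_i, a⊕e_j and a⊕e_i⊕e_j. Applying the previous paragraph twice gives e_j ∈ R and then a ∈ R. So R is OR-free.

If R is Horn, it is closed under x∖y = x⊕(x∧y). It is then closed under x∖((x∖y)∖z) = x∧(y∨z). By (F3), so are its components. ∎

**The PSPACE boundary.** Suppose N and NAND lie in D_c(S). Since N is not OR-free, some member of D(S) is not OR-free. So S has implication, and Lemma 13 applies.

If NAND ∉ D_c(S), all members of K(S) are NAND-free. If N ∉ D_c(S), all are OR-free by Lemma 12 or Lemma 14. In both cases K(S) is tight, and Conn(S) is in coNP.

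**The polynomial cases.** CPSS languages are covered by Theorem A. The dual Horn case is in [12], and has the following short proof.

Compute the greatest solution g, and raise variables greedily from **0**. If this reaches g, then taking joins with the resulting path connects every solution to g. Otherwise there are two local maxima. The formula is NAND-free, so it is then disconnected by the dual of (F3).

**Hardness in the remaining cases.** A language that is neither CPSS nor dual Horn is either Horn or not Schaefer.

Suppose S is Horn and not CPSS. Then Conn_C(S) is coNP-hard by Theorem A, and S has implication by Lemma 14. Take an instance with constants. If it is unsatisfiable, output a fixed connected formula. Otherwise substitute 1 for all variables that are 1 in its least solution. This gives a 0-valid formula with an isomorphic solution graph, and Lemma 11 removes the constants.

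Suppose S is not Schaefer. We use the standard indicator construction, together with the idea of asking for a nontrivial solution [2]. The condition that f: {0,1}³ → {0,1} preserves S is an S-formula J in the eight variables f(a). By (F2), its solutions are the zero function and the three projections. Indeed, the constant 1 does not preserve S, and neither does negation. No two of these four solutions are adjacent.

Reduce from positive 1-in-3-SAT with distinct variables in each clause, which is NP-complete [3, 10]. For each clause (x,y,z), take a copy of J with x, y and z at positions 100, 010 and 001. Put one global variable t at position 111, and fresh variables elsewhere.

The resulting formula has no edges. Its only solution with t = 0 is **0**. It has a solution with t = 1 exactly when the instance is satisfiable. So it is connected exactly when the instance is unsatisfiable.

## 6. Row III

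Let S be 0-valid, 1-valid and not complementive. Recall that S has implication.

If both folds lie in D_c(S), Lemma 13 gives PSPACE-completeness. Otherwise K(S) is tight by Lemma 12 or its dual, so Conn(S) is in coNP.

Suppose S is meet-stable. Then N ∉ D_c(S), because N contains the chain 000, 001, 101, 111 and the tuple 110, but not 110∧101. Given a formula, lower variables greedily from **1**.

- If this stops before **0**, there are two local minima. The formula is disconnected by Lemma 12 and (F3).
- If it reaches **0**, we have found a chain. Taking meets with this chain connects every solution to **0**.

So Conn(S) is in P. The join-stable case is dual.

It remains to prove coNP-hardness when S is neither meet-stable nor join-stable, and some fold is missing from D_c(S).

### 6.1 Wires and latches

In arity n, write m_l = 1^l 0^{n−l} and C_n = {m₀,…,m_n}.

A *wire* is a relation V ⊇ C_n, with n ≥ 4, in which every tuple outside C_n begins with 01 and some tuple ends with 01.

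A *latch* is a relation E ⊇ C_n with a tuple w ∈ E and an index 1 < t < n such that:

- **(L1)** w₁ = 0 and w_t = w_n = 1, and every other a ∈ E with a₁ = 0 has a_t = a_n = 0;
- **(L2)** a∧m_l ∈ E for all a ∈ E∖{w} and all l;
- **(L3)** w is isolated in E.

**Lemma 15.** *If S is not meet-stable and N ∉ D_c(S), then D_c(S) contains a wire and a latch.*

*Proof.* **Case 1: M ∈ D_c(S).** The formula M(x₁,x₃,x₄)∧(x₃ ≤ x₂)∧(x₄ ≤ x₂) defines the wire C₄∪{0100,0101}.

For the latch, take a counterexample to meet-stability of least arity n. After permuting coordinates, it consists of R ⊇ C_n and w ∈ R with w∧m_l ∉ R for some l. We have w₁ = 0, since otherwise fixing x₁ = 1 gives a smaller counterexample.

Let t be least with w∧m_t ∉ R. Then 1 < t < n and w_t = 1. If w∧m_j ∈ R for some t < j < n, fixing the coordinates after j to 0 gives a smaller counterexample. So w∧m_j ∉ R for t ≤ j < n. In particular w_n = 1.

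Now add the following constraints to R, for all p < q:

- x_q ≤ x_p, if (w_p,w_q) ≠ (0,1);
- M(x₁,x_p,x_q), if (w_p,w_q) = (0,1) and p > 1.

When x₁ = 1, the added constraints say that x is nonincreasing. When x₁ = 0, they say that x = w∧m_j for some j. The resulting relation is therefore

E = C_n ∪ {w∧m_j : j < t} ∪ {w}.

Properties (L1) and (L2) hold, and E∖{w} is connected. By (L1), w is a nonzero local minimum. So E is disconnected by Lemma 12 and (F3), which gives (L3).

**Case 2: M ∉ D_c(S).** Call w ∈ R *bad* for a chain in R if its meet or join with some member of the chain is outside R. Choose R ∈ D_c(S) of least arity n that has a chain and a bad tuple.

*Claim. For any chain in R, order the coordinates so that the chain is C_n. Then any bad tuple w equals 0101…01.*

If w₁ = 1 or w_n = 0, fixing that coordinate gives a smaller example. So it suffices to rule out w_p = w_{p+1}.

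Suppose w_p = w_{p+1} = 1. The case of two zeros is dual, with the coordinate order reversed and M in place of N. Identify coordinates p and p+1. By minimality, the tuples of R with x_p = x_{p+1} are closed under meets and joins with each m_l, l ≠ p. Also w∨m_p = w∨m_{p+1}. Since w is bad, it follows that w∧m_p ∉ R.

For 0 ≤ l < p, let u_l consist of the first p−1 entries of w∨m_l. Omit the coordinates after p+1, which we fix to 0. The closure just noted gives u_l00 ∈ R and u_l11 ∈ R for every l. Moreover u₀10 ∉ R, while u_{p−1}10 = m_p ∈ R.

Choose l with u_{l−1}10 ∉ R and u_l10 ∈ R. Then u_l arises from u_{l−1} by raising coordinate l. Fix the other coordinates of this prefix and add x_{p+1} ≤ x_p. This defines N(x_p,x_{p+1},x_l), a contradiction. The claim is proved.

So we may assume that R contains C_n and that w = (01)^d is its unique bad tuple for C_n. Here n = 2d, and d ≥ 2 because 01 is never bad.

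Suppose R contains some u ∉ C_n∪{w}. Choose l with u_l = 0 and u_{l+1} = 1. As u is not bad, u∧m_{l+1} ∈ R. This tuple is not w, since that would force l+1 = n and u = w. Hence R also contains

(u∧m_{l+1})∨m_{l−1} = m_{l−1}⊕e_{l+1}.

Replacing m_l by this tuple gives a second chain, whose coordinate order exchanges l and l+1. By the claim, w is not bad for that chain. So w∧m_j and w∨m_j lie in R for all j ≠ l.

But w_l ≠ w_{l+1}. Hence w∧m_l equals w∧m_{l−1} or w∧m_{l+1}, and the same holds for joins. Thus w is not bad for C_n, a contradiction.

Therefore R = C_n∪{(01)^d}. This is a wire, and it is a latch with t = 2. ∎

### 6.2 The reduction

**Lemma 16.** *If D_c(S) contains a wire V and a latch E, then Conn(S) is coNP-hard.*

*Proof.* Let n, w and t be the data of E. The language {E,V} is not Schaefer:

- E is not Horn, since w∧m_t ∉ E by (L1).
- E is not bijunctive, since w∧m_t is the majority of w, m_t and **0**.
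- E is not affine, since C_n affinely spans the whole cube.
- V is not dual Horn, since the join of m₁ with a tuple ending in 01 is outside V.

By (F1), satisfiability of {E,V}-formulas with constants is NP-complete. Let ψ be an instance.

**Step 1: ordering the instance.** Give each argument position of each constraint its own fresh variable y. If the position held a constant, pin y to that constant. If it held a variable x, add a *link*: a copy of E with x in position t, with y in position n, and with fresh variables elsewhere, the first of which is pinned to 0. By (L1), the link projects to x = y.

The resulting pinned formula ψ′ is satisfiable exactly when ψ is. Order its variables in four groups:

1. positions 1,…,t−1 of the links;
2. the original variables;
3. positions t+1,…,n−1 of the links;
4. the argument variables.

Within groups 1, 3 and 4, proceed constraint by constraint, in order of position. Call the resulting order y₁,…,y_h. Every constraint of ψ′ lists its variables in strictly increasing order.

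**Step 2: enforcing the pins.** Let Φ consist of:

- the constraints of ψ′, without pins;
- a *master* constraint E(g₁,…,g_n) on fresh variables;
- y ≤ g₁ for each y pinned to 0, and g_n ≤ y for each y pinned to 1;
- for each i < h, a wire V(a_i,b_i,…,y_i,y_{i+1}) in which all but the last two variables are fresh, together with g₁ ≤ a_i and b_i ≤ g_t.

Order the variables of Φ as follows: the a_i; then g₁,…,g_{n−1}; then the other fresh variables of the new wires, wire by wire; then y₁,…,y_h; and finally g_n. Every E- or V-constraint lists its variables in increasing order. Every implication bounds a later variable by an earlier one.

Consider a solution whose master tuple is not w. By (L1), (g₁,g_t) ≠ (0,1), so no pair (a_i,b_i) equals (0,1). Hence each new wire carries a nonincreasing tuple, and y₁ ≥ … ≥ y_h. So every E- or V-constraint other than the master carries a nonincreasing tuple.

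Now set the variables to 0 from last to first. Every constraint stays satisfied, the master by (L2). Thus every such solution is connected to **0**.

By (L3), no solution with master tuple w is connected to **0**. In such a solution g₁ = 0 and g_n = 1, so all pins are respected and ψ′ is satisfiable.

Conversely, every solution of ψ′ extends to a solution of Φ with master tuple w. The pin implications hold. The implications involving a_i and b_i are vacuous, and a wire admits all four values on its last two coordinates.

So Φ is disconnected exactly when ψ is satisfiable. It is 0-valid and 1-valid, and it can be written as an S-formula with constants. Lemma 11 completes the reduction. ∎

Lemmas 15 and 16, or their duals when M is the missing fold, complete row III.

## 7. Completion of the proof

Row I is Theorem A, and Sections 3, 5 and 6 prove the other rows. It remains to verify the uniform criterion.

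If K(S) is tight, Lemma 3 gives membership in coNP. In rows II–V we showed that K(S) is tight whenever the listed PSPACE condition fails.

The same holds in row I. An OR or NAND obtained by fixing variables in a conjunction already arises from one of its constraints. Also, each component of a conjunction is a component of the conjunction of suitable components of its constraints. With (F3), these observations show that K(S) is tight whenever S is safely tight.

So in every row, if K(S) is not tight then Conn(S) is PSPACE-complete. This proves Theorem 1. ∎

**Effectiveness.** Membership of a given relation in D(S) or D_c(S) is decidable: conjoin all constraints on its variables that it satisfies, and compare. So every condition in the table is decidable, with one possible exception. In row V the condition separating coNP-completeness from PSPACE-completeness is exact, but it ranges over relations of all arities. I do not know whether it is decidable.
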